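\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\crys}{\mathrm{crys}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\im}{im}
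\DeclareMathOperator{\coker}{coker}

\title[Torsion-free crystalline cohomology without degeneration]{Torsion-Free Crystalline Cohomology without Hodge--de Rham Degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime $p$, we construct a smooth projective variety in characteristic $p$ which lifts to the Witt vectors and has torsion-free crystalline cohomology in all degrees, but whose Hodge--de Rham spectral sequence does not degenerate. Thus the torsion hypothesis in the Mazur--Ogus theorem does not imply the degeneration hypothesis, even for liftable varieties. The examples have dimension $p+2$, and by Deligne--Illusie there are none of dimension at most $p$. They are built from cyclic powers of an abelian surface over a Shimura curve. Without the lifting condition, we give examples of dimension two.
\end{abstract}

\maketitle
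\tableofcontents

\section{Introduction}

Let $k$ be an algebraic closure of $\mathbb{F}_p$, let $W=W(k)$, and let $X_0$ be a smooth projective variety over $k$. The theorem of Mazur and Ogus \cite[\S8]{BO} recovers the Hodge numbers of $X_0$ from the Frobenius on its crystalline cohomology, under two hypotheses:
\begin{itemize}
\item[(T)] the modules $H^n_\crys(X_0/W)$ are torsion-free for all $n$,
\item[(D)] the spectral sequence $H^j(X_0,\Omega^i)\Rightarrow H^{i+j}_\dR(X_0)$ degenerates at $E_1$.
\end{itemize}
These are customarily imposed together (e.g., \cite{Joshi}). It is well known that (D) does not imply (T). We are concerned with the converse:
\begin{equation*}
\text{\emph{Does \textup{(T)} imply \textup{(D)}? Does it at least do so when $X_0$ lifts to $W$?}}
\end{equation*}
We believe the first question is due to Joshi, and we know of no answer to either in the literature. Both answers are negative. For the first there is an elementary example, which also shows the mechanism we use for the second.

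\begin{example}[see Proposition \ref{prop:surface}]\label{eg:intro}
Let $q$ be the power of $p$ with $12\leqslant q<12p$. Pull back a general pencil of plane cubics along $t\mapsto t^q$, and resolve the singularities. The resulting elliptic surface has vanishing Kodaira--Spencer map, so suitable sections of its Hodge bundle $\cO(q)$ define global $1$-forms. Such a form is closed only if the section is a $p$-th power. Our $q$ is large enough that nonzero forms exist, and small enough that none is closed. As a result (T) holds and (D) fails.
\end{example}

Liftable varieties are much more constrained. Deligne and Illusie \cite{DI} proved (D) for those of dimension at most $p$. It was only in 2023 that Petrov \cite{Petrov} found any liftable variety for which (D) fails. Our main result is that the failure can occur with no crystalline torsion at all.

\begin{thm}[see \S\ref{ss:cut}]\label{thm:main}
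Let $p$ be any prime, let $r\geqslant1$, and put $K=W[1/p]$. There is a smooth projective $W$-scheme $X$ of relative dimension $p+2$, with geometrically connected fibers, such that
\begin{enumerate}[(a)]
\item $H^n_\crys(X_k/W)=H^n_\dR(X/W)$ is torsion-free for every $n$,
\item $\dim H^1(X_k,\Omega^p)\geqslant\dim H^1(X_K,\Omega^p)+r$.
\end{enumerate}
In particular, the Hodge--de Rham spectral sequence of $X_k$ does not degenerate at $E_1$.
\end{thm}

We note some consequences.
\begin{itemize}
\item[$\diamond$] Hodge numbers can jump in a smooth projective family over $W$ in which all de Rham Betti numbers are constant.
\item[$\diamond$] The integral Hodge cohomology of $X$ has torsion, although its de Rham cohomology has none. By \cite[Theorem 1.1]{BMS}, the $p$-adic \'etale cohomology of its geometric generic fiber has none either.
\item[$\diamond$] There are rational varieties over $\mathbb{F}_p$, liftable to $\ZZ_p$, which satisfy (T) but not (D) (see Corollary \ref{cor:rational}).
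\end{itemize}

\subsubsection*{Relationship to earlier counterexamples}
The first varieties violating (D) are due to Mumford \cite{Mumford61}, and Cheng \cite{Cheng} has recently produced nonzero differentials on arbitrarily late pages. The work closest to Theorem \ref{thm:main} is Petrov's. His example has dimension $p+1$. It approximates the classifying stack of a finite flat group scheme, whose higher cohomology is all torsion, and (T) is not claimed for it.

We take from \cite{Petrov} the idea of comparing the actions of a group on the Hodge and de Rham cohomology of an abelian scheme. In our construction the abelian scheme varies over a curve, and the group acts through an \'etale cover of a second curve. This makes the de Rham cohomology computable. The proof does not use the results of \cite{Petrov}, so it also gives a short new construction of liftable varieties violating (D). The use of free quotients and complete intersections goes back to Serre \cite{Serre} (see also \cite{ABM}).

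\subsubsection*{Idea of proof and the bound on the dimension}
Example \ref{eg:intro} rests on a property of the Frobenius pullback $F^*V$ of a Gauss--Manin bundle $V$: its Hodge subbundle can have many sections while $F^*V$ has no horizontal ones. We cannot pull back by Frobenius over $W$. However, if $\ZZ/p$ permutes the factors of $V^{\otimes p}$, then
\[
(V^{\otimes p})^{\ZZ/p}/(\text{norms})\simeq F^*V_k .
\]
This identity underlies the Steenrod operations and Kaledin's noncommutative Cartier isomorphism \cite{Kaledin}. It makes the cohomology of $F^*V_k$ decide whether $\ZZ/p$ acquires new invariants modulo $p$ on the cohomology of $V^{\otimes p}$. We arrange that it does so in Hodge cohomology and not in de Rham cohomology.

The discrepancy appears in degree $p+1$, so it survives on a complete intersection of dimension $p+2$. We do not know whether liftable examples exist in the one remaining dimension, $p+1$.

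\subsubsection*{Outline of the article}
In \S\ref{s:construction} we construct a scheme $Z$ of relative dimension $2p+2$ and state its cohomological properties. In \S\ref{s:examples} we treat surfaces and rational varieties. In \S\ref{s:tensor} we study tensor powers of the Gauss--Manin bundle. In \S\ref{s:proofs} we establish the properties of $Z$ and deduce Theorem \ref{thm:main}.

\subsubsection*{Notation and conventions}
\begin{itemize}
\item The letter $\kappa$ denotes $k$ or $K$. A number depending on $\kappa$ \emph{does not jump} if its two values agree. We write $h^{i,j}=\dim H^j(\Omega^i)$ and $h^n_\dR=\dim H^n_\dR$.
\item For a perfect complex $P$ over $W$ we have $\dim H^n(P\otimes^L k)\geqslant\dim H^n(P\otimes K)$. Equality holds for all $n$ if and only if all $H^n(P)$ are free.
\item If a finite group $\Gamma$ acts on a vector bundle $\cE$ on a smooth proper $W$-scheme, then $H^0(\cE)^\Gamma$ is saturated in $H^0(\cE)$. Hence
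\begin{equation}\label{eq:semicont}
\dim H^0(\cE_k)^\Gamma\geqslant\dim H^0(\cE_K)^\Gamma .
\end{equation}
\item For a coherent sheaf with connection $\cE$ on a smooth projective curve, $H^*_\dR(\cE)$ is the hypercohomology of $\cE\to\cE\otimes\Omega^1$. For a vector bundle on a curve of genus $g$ over a field, $H^2_\dR(\cE)$ is dual to $H^0_\dR(\cE^\vee)$, and the Euler characteristic is $(2-2g)\operatorname{rk}\cE$.
\item The absolute Frobenius is denoted by $F$.
\end{itemize}

\section{Cyclic powers over a Shimura curve}\label{s:construction}

In this section we choose an abelian surface over a curve, form a twisted fiber power $Z$ of it, and state the result about $Z$ from which Theorem \ref{thm:main} follows.

\subsection{The abelian surface}
Put $\ell=2$ if $p$ is odd and $\ell=3$ if $p=2$. Choose an indefinite quaternion division algebra $B$ over $\mathbb{Q}$ which is split at $p$, a maximal order $\cO_B$, and an element $\zeta\in\cO_B^\times$ of order $\ell$. For odd $p$ this means $\zeta=-1$. For $p=2$ we may take $B$ of discriminant $15$, which contains $\mathbb{Q}(\sqrt{-3})$.

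Consider the moduli scheme over $W$ of abelian surfaces with $\cO_B$-action and level $N$ structure, where $N\geqslant4$ is prime to $p$ and to the discriminant. Let $C$ be a connected component, with universal abelian surface $A_0\to C$. We use the following standard facts (see \cite[\S\S1--2]{Buzzard} and \cite[\S4]{DT}).
\begin{itemize}
\item The scheme $C$ is a smooth projective curve over $W$ of genus $g\geqslant2$, and $g$ is unbounded as $N$ varies. The abelian scheme $A_0$ is principally polarized.
\item The action of $\cO_B\otimes\ZZ_p\simeq M_2(\ZZ_p)$ gives $\cH^1_\dR(A_0/C)=V\otimes_{\ZZ_p}\ZZ_p^2$, compatibly with the connection, the Hodge filtration, and Frobenius. The bundle $V$ has rank two, and $\det V$ is trivial as a bundle with connection.
\item If $\omega\subset V$ is the Hodge line bundle, then the Kodaira--Spencer map $\theta\colon\omega\to\omega^{-1}\otimes\Omega^1_{C/W}$ is an isomorphism. In particular $\deg\omega=g-1$.
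\end{itemize}
We need a version of $V$ with no sections on the special fiber, and obtain it by twisting.

\begin{lemma}\label{lem:theta}
There is an $\ell$-torsion line bundle $L_k$ on $C_k$ with $H^0(C_k,\omega\otimes L_k)=0$. If $p=2$, then any such $L_k$ is nontrivial.
\end{lemma}

\begin{proof}
Let $J$ be the Jacobian of $C_k$, and let $\Theta\subset J$ be the theta divisor of those $L_k$ for which $\omega\otimes L_k$ has a nonzero section. Suppose that $J[\ell]\subset\Theta$. The line bundle $M=[\ell]^*\cO(\Theta)$ is algebraically equivalent to $\cO(\ell^2\Theta)$. So it is globally generated, its degree is prime to $p$, and its theta group is an extension of $J[\ell^2]$ by $\mathbb{G}_m$. The sections of $M$ vanishing on $J[\ell^2]$ form a subrepresentation of the theta group, which is nonzero as it contains an equation of $[\ell]^{-1}\Theta$. But $H^0(J,M)$ is irreducible \cite[\S1, Theorem 2]{Mumford66}. This contradicts global generation.

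Let $p=2$. The image of the Frobenius map $F^*V_k\to V_k$ is a line subbundle isomorphic to $\omega^{-2}$ and stable under the connection. As $\theta\neq0$, it is not $\omega$, so it maps nontrivially to $V_k/\omega=\omega^{-1}$. Thus $H^0(C_k,\omega)\neq0$.
\end{proof}

Fix such an $L_k$. It lifts uniquely to an $\ell$-torsion line bundle $L$ on $C$, which comes from a $\mu_\ell$-torsor and so carries a connection. Each power $L^a$ is either trivial as a bundle with connection, or nontrivial as a line bundle on $C_k$.

Identify $\mu_\ell(W)$ with $\langle\zeta\rangle$, and let $A\to C$ be the twist of $A_0$ by this torsor. It is a projective abelian scheme on which $\zeta$ still acts. Diagonalizing $\zeta$ on $W^2$ gives
\[
\cH^1_\dR(A/C)=V_+\oplus V_-,\qquad V_\pm=V\otimes L^{\pm1},\qquad V_\pm^\vee\simeq V_\mp ,
\]
where $\zeta$ acts on $V_\pm$ by $z^{\pm1}$ for a primitive $\ell$-th root of unity $z\in W$. By Riemann--Roch and Serre duality, $\omega\otimes L_k^{-1}$ has no sections either. Since $\deg\omega^{-1}<0$, we obtain
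\begin{equation}\label{eq:nosections}
H^0(C_k,V_+)=H^0(C_k,V_-)=0 .
\end{equation}

\subsection{The twisted fiber power}
Let $f\colon Y\to C$ be the $p$-fold fiber power of $A$. We define groups $\Delta\subset\Gamma$ of automorphisms of $Y$ over $C$.
\begin{itemize}
\item If $p$ is odd, let $\sigma$ be the cyclic permutation of the factors. Put $\Gamma=\langle\sigma\rangle$ and $\Delta=1$.
\item If $p=2$, let $\sigma(x,y)=(y,-x)$ and $\rho(x,y)=(\zeta x,\zeta^{-1}y)$, so that $\sigma\rho\sigma^{-1}=\rho^{-1}$. Put $\Gamma=\langle\sigma,\rho\rangle$, of order $12$, and $\Delta=\langle\rho\rangle$.
\end{itemize}
In both cases $\Delta$ is normal of order prime to $p$. The quotient $G=\Gamma/\langle\Delta,\sigma^p\rangle$ is cyclic of order $p$, generated by $\sigma$. Call a bundle with connection and $G$-action \emph{induced} if it is a direct sum of $p$ subbundles with connection which $\sigma$ permutes cyclically. Write $\cH^c=\cH^c_\dR(Y/C)$.

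\begin{lemma}\label{lem:kunneth}
\leavevmode
\begin{enumerate}[(1)]
\item The bundle $\cH^c$ is a direct sum of bundles $V^{\otimes m}\otimes L^a$ with $m\leqslant c$, compatibly with the connections and, after a shift by $(c-m)/2$, with the Hodge filtrations.
\item Let $0<c\leqslant\min(p+1,2p-2)$. Then $\Gamma$ acts on $(\cH^c)^\Delta$ through $G$. If $c\neq p$ this bundle is induced. If $c=p$ it is the direct sum of an induced bundle, $V_+^{\otimes p}$, and $V_-^{\otimes p}$. On the last two, $\sigma$ permutes the factors cyclically, with no sign.
\item If $p=2$, then $(\cH^3)^\Delta$ is a sum of summands as in (1) with $m=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The K\"unneth formula gives $\cH^*=(\Lambda^*V_+\otimes\Lambda^*V_-)^{\otimes p}$, and $\Lambda^2V_\pm=L^{\pm2}$ has Hodge type $(1,1)$. This proves (1).

Let $p$ be odd. The summands are indexed by $p$-tuples of bundles $\Lambda^iV_+\otimes\Lambda^jV_-$, and $G$ permutes the nonconstant tuples freely. The only constant tuples of degree $0<c\leqslant p+1$ give $V_\pm^{\otimes p}$, where the Koszul sign is $(-1)^{p-1}=1$.

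Let $p=2$. Then $\rho$ acts by $z^{\pm1}$ on $V_\pm$ in the first factor, and by $z^{\mp1}$ on $V_\pm$ in the second. It has no invariants in degree $1$. In degree $2$ its invariants are $V_+\otimes V_+$, $V_-\otimes V_-$, and two copies of $\cH^2_\dR(A/C)^\zeta$ which $\sigma$ exchanges. Here $\sigma^2=-1$ acts trivially, and on $V_\pm\otimes V_\pm$ the sign in the definition of $\sigma$ cancels the Koszul sign. In degree $3$ the invariants are the products of $\Lambda^2V_\pm$ from one factor with $V_\mp$ from the other.
\end{proof}

By \cite[Proposition 15]{Serre}, the finite group $\Gamma$ acts freely on some connected smooth projective curve over $k$. Lift the quotient curve to $W$. The cover then lifts uniquely, giving an \'etale $\Gamma$-cover $\widetilde D\to D$ of smooth projective curves over $W$ with geometrically connected fibers. The genus $g_D$ of $D$ is at least $1$.

\begin{defin}
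We set $Z=(Y\times_W\widetilde D)/\Gamma$, where $\Gamma$ acts diagonally.
\end{defin}

The action is free, so $Z$ is smooth and projective over $W$, of relative dimension $2p+2$. It is an abelian scheme over $C\times_WD$.

\begin{thm}\label{thm:Z}
The scheme $Z$ satisfies
\begin{enumerate}[(a)]
\item $h^n_\dR(Z_k)=h^n_\dR(Z_K)$ for all $n\leqslant p+1$,
\item $h^{p,1}(Z_k)\geqslant h^{p,1}(Z_K)+(p-1)(g-1)$.
\end{enumerate}
\end{thm}

We prove this in \S\ref{ss:dR} and \S\ref{ss:Hodge}.

\section{Examples and further results}\label{s:examples}

In this section we justify Example \ref{eg:intro} and record a variant of Theorem \ref{thm:main}. Nothing here is used later.

\subsection{Surfaces}
Curves satisfy (D), so the following examples have the least possible dimension. Frobenius base change of a fibration is a classical source of pathologies (cf.\ \cite{Szpiro}), and the $1$-forms below may be known to experts.

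\begin{prop}\label{prop:surface}
For every $p$ there is a smooth projective surface $S$ over $k$ with torsion-free crystalline cohomology and a global $1$-form which is not closed.
\end{prop}

\begin{proof}
Let $h_0\colon S_0\to\PP^1$ be the elliptic surface defined by a general pencil of plane cubics. It is semistable with $12$ singular fibers, and $\omega_{S_0/\PP^1}=h_0^*\cO(1)$. Choose a coordinate $t$ such that the fiber at infinity is smooth. Let $q$ be the power of $p$ with $12\leqslant q<12p$, and let $h\colon S\to\PP^1$ be the minimal resolution of the pullback along $t\mapsto t^q$. Write $\pi\colon S\to S_0$ for the projection. Then $h$ is semistable, with singular fibers over a set $\Sigma$ of $12$ points, and $\omega_{S/\PP^1}=\pi^*\omega_{S_0/\PP^1}=h^*\cO(q)$.

Put $T=h^{-1}(\Sigma)$. Since $\pi^*dt=0$, pullback of logarithmic forms along $\pi$ factors through $\pi^*\omega_{S_0/\PP^1}$. It therefore gives a splitting $s$ of the sequence
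\[
0\to h^*\Omega^1_{\PP^1}(\log\Sigma)\to\Omega^1_S(\log T)\to h^*\cO(q)\to0 .
\]
We claim that $s$ identifies $H^0(\PP^1,\cO(q)(-\Sigma))$ with $H^0(S,\Omega^1_S)$. It maps the first space into the second because $\Omega^1_S(\log T)(-T)\subset\Omega^1_S$. Conversely, a regular form vanishes at each node of $T$ as a section of $\Omega^1_S(\log T)$, so its image in $H^0(\PP^1,\cO(q))$ vanishes on $\Sigma$. If this image is zero, the form comes from a logarithmic form on $\PP^1$. That form has no residues, as the fibers are reduced, and so is zero.

The global $1$-forms are thus the $u(t)\eta$, where $\eta=s(1)$ and $u$ is a polynomial of degree at most $q$ vanishing on $\Sigma$. Nonzero ones exist as $q\geqslant12$. The form $\eta$ is the pullback of a rational form on $S_0$, and $\pi^*$ kills $2$-forms. Hence $d(u\eta)=u'\,dt\wedge\eta$, with $dt\wedge\eta\neq0$. If $u'=0$, then $u$ vanishes to order at least $p$ on $\Sigma$, which forces $u=0$ as $q<12p$. So no nonzero global $1$-form is closed.

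We also have $H^1(S,\cO)=H^0(\PP^1,\cO(-q))=0$. Thus $H^1_\dR(S)=0$, and $H^3_\dR(S)=0$ by duality. The exact sequences
\[
0\to H^n_\crys(S/W)/p\to H^n_\dR(S)\to H^{n+1}_\crys(S/W)[p]\to0
\]
show that $H^1_\crys$ and $H^3_\crys$ vanish, and that $H^2_\crys$ and $H^4_\crys$ are torsion-free.
\end{proof}

\subsection{\texorpdfstring{Rational varieties over $\ZZ_p$}{Rational varieties over Zp}}
At the cost of raising the dimension, the examples of Theorem \ref{thm:main} can be made rational and defined over $\ZZ_p$.

\begin{cor}\label{cor:rational}
There is a smooth projective $\ZZ_p$-scheme with rational fibers whose special fiber satisfies \textup{(T)} but not \textup{(D)}.
\end{cor}

\begin{proof}
All choices in \S\ref{s:construction} and \S\ref{ss:cut} can be made over a finite unramified extension of $\ZZ_p$. So $X$ has a model $X'$ over such an extension, and $X'$ is smooth and projective over $\ZZ_p$. Embed it in $\PP^n_{\ZZ_p}$ with codimension $e\geqslant2$, and blow it up. On each fiber, the total Hodge (resp.\ de Rham) cohomology of the blowup is the sum of that of $\PP^n$ and $e-1$ copies of that of $X'$ (see \cite{Gros}). Hence the total de Rham dimension does not jump, while the total Hodge dimension does.
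\end{proof}

Theorem \ref{thm:main} holds in every larger dimension as well, by taking products with projective spaces. In view of \cite{DI}, one case remains.

\begin{question}
Is there a smooth projective $W$-scheme of relative dimension $p+1$ whose special fiber satisfies (T) but not (D)?
\end{question}

\section{Cohomology of tensor powers}\label{s:tensor}

In this section we show that the de Rham cohomology of small tensor powers of $V$ does not jump. We then show the same for the invariants and coinvariants of $G$ on the cohomology of $V_\pm^{\otimes p}$.

\subsection{Horizontal sections}
Let $R=\ZZ[y_1,\ldots,y_m]/(y_1^2,\ldots,y_m^2)$, with graded pieces $R_t$, and put $y=y_1+\cdots+y_m$. The associated graded of $V^{\otimes m}\otimes L^a$ for the Hodge filtration is
\begin{equation}\label{eq:graded}
\bigoplus_{t=0}^m\omega^{m-2t}\otimes L^a\otimes R_t .
\end{equation}
The connection induces an $\cO_C$-linear map on it, again denoted $\theta$. Under $\Omega^1_{C/W}\simeq\omega^2$, this map is multiplication by $y$.

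\begin{lemma}\label{lem:injective}
If $2t<m$ and $t+1<p$, then $y\colon R_t\otimes\kappa\to R_{t+1}\otimes\kappa$ is injective. In particular, if $m\leqslant2p-2$, then $\theta$ is injective at every point of $C$ on the summands of \eqref{eq:graded} of positive degree.
\end{lemma}

\begin{proof}
Suppose first that $m=2t+1$. View $R$ as the $m$-th tensor power of the standard representation of $\mathfrak{sl}_2$, with lowering operator $y$ and raising operator $\partial$. Then $R_t$ is the space of weight $1$. Over $\mathbb{Q}$, the irreducible constituents of $R$ have dimensions $2s$ with $1\leqslant s\leqslant t+1$, and $\partial y$ acts by $s^2$ in weight $1$. So the determinant of $\partial y$ on $R_t$ is prime to $p$.

For $m>2t+1$ we use induction on $m$. Write $y=y'+y_m$ and $v=v_0+y_mv_1$, where $y',v_0,v_1$ do not involve $y_m$. Then $yv=y'v_0+y_m(v_0+y'v_1)$. If this vanishes, the inductive hypothesis gives $v_0=0$, and then $v_1=0$.
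\end{proof}

\begin{prop}\label{prop:nojump}
Let $m\leqslant2p-2$ and $\cE=V^{\otimes m}\otimes L^a$. Then the dimensions of $H^b_\dR(C_\kappa,\cE)$ do not jump. If $m$ is odd or $L^a$ is nontrivial, then these groups vanish for $b=0,2$.
\end{prop}

\begin{proof}
Consider the Hodge filtration on the space of horizontal sections. Its associated graded embeds in the space of sections of \eqref{eq:graded} killed by $\theta$. The summands of negative degree have no sections, and those of positive degree contribute nothing by Lemma \ref{lem:injective}. So $H^0_\dR(C_\kappa,\cE)=0$ unless $m=2t$ is even and $L^a$ is trivial.

In that case $y\colon R_t\otimes\kappa\to R_{t+1}\otimes\kappa$ is surjective, being dual to the injective map from $R_{t-1}\otimes\kappa$ to $R_t\otimes\kappa$. Therefore
\[
\dim H^0_\dR(C_\kappa,\cE)\leqslant\binom{2t}{t}-\binom{2t}{t+1}.
\]
The right side is the dimension of the space of $\mathrm{SL}_2$-invariant tensors in characteristic zero. These define horizontal sections, as $\det V$ is trivial. So equality holds for $\kappa=K$, and by semicontinuity for $\kappa=k$. The case $b=2$ follows by duality, and $b=1$ from the Euler characteristic.
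\end{proof}

\subsection{The cyclic action}
The next proposition is the one place where \eqref{eq:nosections} is used.

\begin{prop}\label{prop:cyclic}
Let $\cP=V_\pm^{\otimes p}$, with $\sigma$ permuting the factors cyclically. For each $b$, the dimensions of the invariants and of the coinvariants of $G$ on $H^b_\dR(C_\kappa,\cP)$ do not jump.
\end{prop}

\begin{proof}
We work over $W$. Either $p$ is odd or $L^{\pm p}$ is nontrivial (Lemma \ref{lem:theta}). So by Proposition \ref{prop:nojump} we have $H^0_\dR(\cP)=H^2_\dR(\cP)=0$, and $M=H^1_\dR(\cP)$ is a free $W$-module whose formation commutes with base change.

Put $\Nm=1+\sigma+\cdots+\sigma^{p-1}$. It suffices to prove that
\begin{equation}\label{eq:H1}
(\sigma-1)M=\ker(\Nm\colon M\to M).
\end{equation}
Indeed, $(\sigma-1)M$ is then saturated, so $\sigma-1$ has the same rank on $M\otimes k$ and on $M\otimes K$.

\medskip
\noindent\textbf{Step 1: invariants modulo norms.}
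Consider the subsheaves with connection
\[
\cQ=\ker(\sigma-1),\qquad\cI=\im(\sigma-1),\qquad\cN=\im(\Nm)
\]
of $\cP$. A local basis $e_1,e_2$ of $V_\pm$ gives a basis of $\cP$ permuted by $G$. The vectors $e_1^{\otimes p}$ and $e_2^{\otimes p}$ are fixed, and all other orbits are free. As $\cO_C$ has no $p$-torsion, it follows that $\cI=\ker(\Nm)$, and that $\cQ/\cN$ is a locally free $\cO_{C_k}$-module with basis $e_1^{\otimes p},e_2^{\otimes p}$.

The map $v\mapsto v^{\otimes p}$ is additive modulo $\cN$, so it induces an isomorphism $F^*V_{\pm,k}\simeq\cQ/\cN$. The sections $v^{\otimes p}$ are horizontal in $\cQ/\cN$, because $\nabla(v^{\otimes p})=\Nm(\nabla v\otimes v^{\otimes(p-1)})$. Thus the connection on $F^*V_{\pm,k}$ is the canonical one. By Cartier descent \cite[Theorem 5.1]{Katz70}, its horizontal sections are the pullbacks of sections of $V_{\pm,k}$. Now \eqref{eq:nosections} and duality give
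\[
H^0_\dR(\cQ/\cN)=H^2_\dR(\cQ/\cN)=0 .
\]

\noindent\textbf{Step 2: proof of \eqref{eq:H1}.}
The sheaf $\cP/\cN$ is an extension of $\cP/\cQ\simeq\cI\subset\cP$ by $\cQ/\cN$, so it has no nonzero horizontal global sections. Hence the inclusion $\cN\subset\cP$ induces an injection $H^1_\dR(\cN)\to M$. The sequence
\[
0\to\cI\to\cP\xrightarrow{\ \Nm\ }\cN\to0
\]
then shows that $\ker(\Nm\colon M\to M)$ is the image of $H^1_\dR(\cI)$.

On a curve $H^2_\dR$ is right exact, so $H^2_\dR(\cN)=0$. By Step 1, also $H^2_\dR(\cQ)=0$. The sequence
\[
0\to\cQ\to\cP\xrightarrow{\ \sigma-1\ }\cI\to0
\]
shows that $M\to H^1_\dR(\cI)$ is surjective. So the image of $H^1_\dR(\cI)$ in $M$ is $(\sigma-1)M$.
\end{proof}

\section{Proofs}\label{s:proofs}

The first two subsections prove the two parts of Theorem \ref{thm:Z}, and the third deduces Theorem \ref{thm:main}.

\subsection{Proof of Theorem \ref{thm:Z}: de Rham cohomology}\label{ss:dR}
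\leavevmode

\medskip
\noindent\textbf{Step 1: an upper bound.}
A finite-dimensional $\kappa[\Gamma]$-module $M$ defines a bundle with connection on $D_\kappa$, by descent from $\widetilde D_\kappa$. Let $h^a(M)$ be the dimension of its $a$-th de Rham cohomology. The global sections of this bundle are $M^\Gamma$, and they are all horizontal. Hence
\begin{equation}\label{eq:ha}
h^0(M)=\dim M^\Gamma,\quad h^2(M)=\dim M_\Gamma,\quad h^1(M)=h^0(M)+h^2(M)+(2g_D-2)\dim M .
\end{equation}

Apply the Leray spectral sequence for de Rham cohomology \cite[\S3]{Katz70} first to $Z\to C\times D$, and then, with coefficients, to $C\times D\to D$. The $c$-th relative cohomology of the first map is the descent of the pullback of $\cH^c$ to $C\times\widetilde D$. Its $b$-th relative cohomology over $D_\kappa$ is the bundle attached to the $\Gamma$-module $H^b_\dR(C_\kappa,\cH^c)$. We obtain
\begin{equation}\label{eq:bound}
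h^n_\dR(Z_\kappa)\leqslant\sum_{a+b+c=n}h^a\big(H^b_\dR(C_\kappa,\cH^c)\big).
\end{equation}
For $\kappa=K$ this is an equality. Indeed, $H^*_\dR(Z_K)=(H^*_\dR(Y_K)\otimes H^*_\dR(\widetilde D_K))^\Gamma$, and the Leray spectral sequence of $Y_K\to C_K$ degenerates \cite{Deligne}. By semicontinuity, it remains to show that no term of \eqref{eq:bound} with $a+b+c\leqslant p+1$ jumps.

\medskip
\noindent\textbf{Step 2: the individual terms.}
Suppose that $c\leqslant2p-2$, and put $M_\kappa=H^b_\dR(C_\kappa,\cH^c)$. Its dimension does not jump, by Lemma \ref{lem:kunneth}(1) and Proposition \ref{prop:nojump}. As the order of $\Delta$ is prime to $p$, the invariants and coinvariants of $\Gamma$ on $M_\kappa$ are those of $G$ on $H^b_\dR(C_\kappa,(\cH^c)^\Delta)$. By Lemma \ref{lem:kunneth}(2) there are three kinds of summands to consider.
\begin{itemize}
\item For $c=0$ the action is trivial.
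\item The cohomology of an induced summand is a free $\kappa[G]$-module. Its dimension does not jump, since it is a direct summand of $M_\kappa$ defined over $W$. So neither do the dimensions of its invariants and coinvariants.
\item The summands $V_\pm^{\otimes p}$ are treated in Proposition \ref{prop:cyclic}.
\end{itemize}
By \eqref{eq:ha}, the numbers $h^a(M_\kappa)$ do not jump.

If $p$ is odd then $p+1\leqslant2p-2$, and we are done. If $p=2$, the term $(a,b,c)=(0,0,3)$ remains. It is at most the dimension of $H^0_\dR(C_\kappa,(\cH^3)^\Delta)$, which is zero by Lemma \ref{lem:kunneth}(3) and Proposition \ref{prop:nojump}. This proves (a). \qed

\subsection{Proof of Theorem \ref{thm:Z}: Hodge cohomology}\label{ss:Hodge}
Write $E^{i,j}=R^jf_*\Omega^i_{Y/C}$ for the Hodge bundles. By Lemma \ref{lem:kunneth}(1), $E^{i,j}$ is a direct sum of line bundles $\omega^{i-j}\otimes L^a$. The connecting maps of the sequence
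\begin{equation}\label{eq:koszul}
0\to f^*\Omega^1_C\otimes\Omega^{p-1}_{Y/C}\to\Omega^p_Y\to\Omega^p_{Y/C}\to0
\end{equation}
are, up to sign, the maps $\theta\colon E^{p,j}\to E^{p-1,j+1}\otimes\Omega^1_C$ induced by the connection \cite[\S1.4]{Katz72}. By Lemma \ref{lem:injective}, the one with $j=0$ is injective at every point. So
\[
\cE=\coker\big(\theta\colon E^{p,0}\to E^{p-1,1}\otimes\Omega^1_{C/W}\big)
\]
is a vector bundle on $C$ with an action of $\Gamma$.

\medskip
\noindent\textbf{Step 1: reduction to $\cE$.}
We work over $\kappa$. From \eqref{eq:koszul} we get $f_*\Omega^p_Y=E^{p-1,0}\otimes\Omega^1_C$. This has no $H^1$, since $E^{p-1,0}$ is a sum of line bundles of positive degree. Therefore $H^1(Y_\kappa,\Omega^p)=H^0(C_\kappa,R^1f_*\Omega^p_Y)$. We also get an exact sequence
\[
0\to\cE_\kappa\to R^1f_*\Omega^p_Y\to\ker(\theta|_{E^{p,1}})\to0 .
\]
By Lemma \ref{lem:kunneth}, parts (1) and (3), every summand of $(\cH^{p+1})^\Delta$ has $m\leqslant2p-2$. The line bundles in $E^{p,1}$ have positive degree, so $\theta$ is injective on $(E^{p,1})^\Delta$ by Lemma \ref{lem:injective}. It follows that
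\[
H^1(Y_\kappa,\Omega^p)^\Gamma=H^0(C_\kappa,\cE)^\Gamma .
\]

\noindent\textbf{Step 2: new invariants modulo $p$.}
Put $\lambda=\omega\otimes L$, the Hodge line of $V_+$. The summand $V_+^{\otimes p}$ of $\cH^p$ contributes $\lambda^p$ to $E^{p,0}$. It contributes $p$ copies of $\lambda^p$ to $E^{p-1,1}\otimes\Omega^1_{C/W}$, which $\sigma$ permutes cyclically, and $\theta$ is the diagonal map. So $\cE$ has the $\Gamma$-equivariant direct summand
\[
\lambda^p\otimes_WU,\qquad U=W^p/W\cdot(1,\ldots,1),
\]
where $\Gamma$ acts through the permutation action of $G$ on $U$.

We have $(U\otimes K)^G=0$. On the other hand $(U\otimes k)^G\neq0$, since $G$ is a $p$-group. Riemann--Roch gives $h^0(C_k,\lambda^p)\geqslant(p-1)(g-1)$. Applying \eqref{eq:semicont} to the complementary summand of $\cE$, we conclude that
\begin{equation}\label{eq:jump}
\dim H^1(Y_k,\Omega^p)^\Gamma\geqslant\dim H^1(Y_K,\Omega^p)^\Gamma+(p-1)(g-1).
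\end{equation}

\noindent\textbf{Step 3: passage to $Z$.}
The product decomposition of the cotangent bundle of $Y\times\widetilde D$ is $\Gamma$-invariant. Hence $\Omega^p_{Z/D}$ is a direct summand of $\Omega^p_{Z/W}$. Its $j$-th direct image on $D_\kappa$ is the degree zero bundle attached to the $\Gamma$-module $H^j(Y_\kappa,\Omega^p)$. The Leray spectral sequence and Riemann--Roch on $D_\kappa$ give
\[
h^1(Z_\kappa,\Omega^p_{Z/D})=\dim H^1(Y_\kappa,\Omega^p)^\Gamma+\dim H^0(Y_\kappa,\Omega^p)^\Gamma+(g_D-1)\,h^{p,0}(Y_\kappa).
\]
On passing from $K$ to $k$, the first term grows by at least $(p-1)(g-1)$, by \eqref{eq:jump}. The other two do not decrease, by \eqref{eq:semicont} and because $g_D\geqslant1$. Nor does $h^1$ of the complementary summand of $\Omega^p_{Z/W}$. This proves (b). \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:cut}
We recall the standard weak Lefschetz theorem for hypersurfaces of large degree.

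\begin{lemma}\label{lem:lefschetz}
Let $P$ be a smooth projective variety of dimension $n+1$ over a field, with ample line bundle $\cO(1)$. For $d\gg0$ and any smooth $P'\in|\cO(d)|$, restriction to $P'$ is bijective on $H^j(\Omega^i)$ for $i+j<n$, and on de Rham cohomology in degrees less than $n$.
\end{lemma}

\begin{proof}
Choose $d$ so that $H^j(P,\Omega^i_P(-ad))=0$ for all $i$, all $j\leqslant n$, and all $a\geqslant1$. Then $H^j(P',\Omega^i_P(-ad)|_{P'})=0$ for $j<n$. By induction on $i$, the twists of the sequences
\[
0\to\Omega^{i-1}_{P'}(-d)\to\Omega^i_P|_{P'}\to\Omega^i_{P'}\to0
\]
give $H^j(P',\Omega^i_{P'}(-ad))=0$ for $i+j<n$. The kernel of $\Omega^i_P\to\Omega^i_{P'}$ is an extension of $\Omega^{i-1}_{P'}(-d)$ by $\Omega^i_P(-d)$, so it has no $H^j$ for $i+j\leqslant n$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose the level $N$ so that $(p-1)(g-1)\geqslant r$, and fix a projective embedding of $Z$. By Bertini, $Z_k$ has smooth hypersurface sections of every large degree. Any lift of the equation of such a section defines a smooth hypersurface section of $Z$ over $W$. We cut $p$ times in this way, each time with a degree large enough for Lemma \ref{lem:lefschetz} to apply to both fibers. The result is a smooth projective $W$-scheme $X$ of relative dimension $p+2$. Its fibers are geometrically connected, and have the same Hodge and de Rham numbers as those of $Z$ in degrees at most $p+1$. Theorem \ref{thm:Z}(b) now gives (b).

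By Theorem \ref{thm:Z}(a), $h^n_\dR(X_\kappa)$ does not jump for $n\leqslant p+1$. By Poincar\'e duality it does not jump for $n\geqslant p+3$. As the Euler characteristic is constant, it does not jump for $n=p+2$ either. Hence all the modules $H^n_\dR(X/W)$ are free. They are the crystalline cohomology of $X_k$ \cite[\S7]{BO}, which gives (a).

Finally, (b), semicontinuity, and degeneration in characteristic zero give
\[
\sum_{i+j=p+1}h^{i,j}(X_k)\geqslant r+\sum_{i+j=p+1}h^{i,j}(X_K)=r+h^{p+1}_\dR(X_K)=r+h^{p+1}_\dR(X_k).
\]
So the Hodge--de Rham spectral sequence of $X_k$ does not degenerate at $E_1$.
\end{proof}

\end{document}
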